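\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\A}[1]{\mathcal{A}_{#1}}

\title{Sample-Optimal Private Density Estimation on the Real Line\\ in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider agnostic density estimation under $(\eps,\delta)$-differential privacy, for structured distributions on the real line whose location and scale are unrestricted. We give an algorithm that competes with the best $t$-piecewise degree-$d$ polynomial, up to $L_1$ error $O(\opt)+\alpha$, from
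\[
n=O\left(\frac{t(d+1)}{\alpha^2}+\frac{t(d+1)}{\alpha\eps}+\frac{t\log(1/\delta)}{\alpha\eps}\right)
\]
samples, when $\delta$ is polynomially small in the other parameters. Its expected running time is $n\cdot\poly(d,\log n)$. For $t\ge2$ we prove that all three terms are necessary.

It follows that arbitrary mixtures of $k$ univariate Gaussians can be learned privately, agnostically and in nearly linear time from $\widetilde O(k/\alpha^2+k\log(1/\delta)/(\alpha\eps))$ samples. This sample size was previously attained only by an inefficient algorithm, and only in the realizable case. We obtain a similar result for mixtures of log-concave densities.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Suppose that each of $n$ people contributes one number, and that we wish to publish an estimate of the density from which these numbers were drawn. Differential privacy~\cite{DMNS06} asks that the estimate reveal little about any one contribution. A useful private estimator should meet four requirements.
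\begin{itemize}
\item \emph{Few samples.} It should need no more data than the best private procedure.
\item \emph{Speed.} Its running time should be polynomial, and preferably nearly linear, in $n$.
\item \emph{Robustness.} It should remain accurate when the model is only approximately correct.
\item \emph{No prior bounds.} It should not have to be told where the data lie or on what scale they vary.
\end{itemize}
Without privacy, a single method meets all four for many univariate families. One approximates the family by piecewise polynomials and learns those agnostically~\cite{CDSS14,ADLS17}.

With privacy, the last requirement is a real obstacle. The known private version of this method~\cite{DHS15} begins by approximating the distribution function, and on an infinite domain that task is impossible~\cite{BNSV15}. Unbounded families have therefore been treated by other means. The most studied example is the family of mixtures of $k$ Gaussians~\cite{AAL21,AAL24,AAL25,AMN24}. Its univariate sample complexity was determined up to logarithmic factors by Ashtiani, Majid and Narayanan~\cite{AMN24}, but none of the algorithms in this line of work runs in polynomial time. This leaves the following question open: \emph{can Gaussian mixtures, and structured densities on $\R$ in general, be learned privately by an algorithm that is both sample-optimal and efficient?} We answer it in the affirmative.

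\subsection{Our Results and Comparison to Prior Work}

Throughout, $\alpha,\delta\in(0,1/2]$ and $\eps\in(0,1]$.

\begin{definition}
The class $\cP_{t,d}$ consists of the functions $g:\R\to\R$ that equal a polynomial of degree at most $d$ on each of at most $t$ disjoint bounded intervals, and vanish elsewhere. These intervals are the \emph{pieces} of $g$, and their endpoints are its \emph{breakpoints}.
\end{definition}

\begin{definition}
An algorithm $\mathcal M$ on $\R^n$ is \emph{$(\eps,\delta)$-private} if $\Pr[\mathcal M(X)\in E]\le e^{\eps}\Pr[\mathcal M(X')\in E]+\delta$ for all events $E$ and all inputs $X,X'$ that differ in one entry.
\end{definition}

\begin{theorem}[Main Result]\label{thm:main}
There are an absolute constant $C$ and an $(\eps,\delta)$-private algorithm with the following guarantee. Given $t,d,\alpha$ and
\[
n\ \ge\ C\left(\frac{t(d+1)}{\alpha^2}+\frac{t(d+1)}{\alpha\eps}+\frac{t}{\alpha\eps}\ln\frac{t(d+1)}{\alpha\eps\delta}\right)
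\]
samples from an arbitrary density $f$ on $\R$, it runs in expected time $n\cdot\poly(d,\log n)$ and outputs a piecewise polynomial $h$ of degree at most $d$. With probability at least $9/10$,
\[
\|h-f\|_1\le O(\opt)+\alpha,\qquad\text{where }\opt=\inf_{g\in\cP_{t,d}}\|f-g\|_1 .
\]
\end{theorem}

If a density is wanted, we normalize the positive part of $h$, which at most doubles the error. Note that the logarithm in the sample size is paid once per piece, and not once per coefficient. When $t\ge2$, $\alpha$ is small and $\delta\le(\alpha\eps/(t(d+1)))^2$, the sample size is optimal up to a constant factor, by the first part of the next theorem.

\begin{theorem}[Lower Bounds]\label{thm:lower}
Let $\alpha$ be at most a small absolute constant, and let $\delta\le\eps^2/4$. Suppose that an $(\eps,\delta)$-private algorithm, given $n$ samples from any density $f$ in a class $\mathcal F$, achieves $L_1$ error at most $\alpha$ with probability $9/10$.
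\begin{itemize}
\item[(i)] If $\mathcal F$ is the set of densities in $\cP_{t,d}$ and $t\ge2$, then $n=\Omega\big(\frac{t(d+1)}{\alpha^2}+\frac{t(d+1)}{\alpha\eps}+\frac{t\log(1/\delta)}{\alpha\eps}\big)$.
\item[(ii)] If $\mathcal F$ is the set of mixtures of $k$ log-concave densities, then $n=\Omega\big(\frac{k}{\alpha^{5/2}}+\frac{k}{\alpha^{3/2}\eps}\big)$.
\item[(iii)] If $\mathcal F$ contains all mixtures of $k\ge2$ Gaussians, then $n=\Omega\big(\frac{k\log(1/\delta)}{\alpha\eps}\big)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:mix}
Let $L=\ln(k/(\alpha\eps\delta))$. Each of the following classes has an $(\eps,\delta)$-private learner that runs in expected time $n\cdot\mathrm{polylog}(n/\delta)$ and, with probability $9/10$, has $L_1$ error $O(\opt)+\alpha$. Here $\opt$ is the $L_1$ distance from $f$ to the class.
\begin{itemize}
\item[(i)] Mixtures of $k$ arbitrary Gaussians, with $n=O\big(\frac{k\log(1/\alpha)}{\alpha^2}+\frac{kL}{\alpha\eps}\big)$.
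\item[(ii)] Mixtures of $k$ arbitrary log-concave densities, with $n=O\big(\frac{k}{\alpha^{5/2}}+\frac{k}{\alpha^{3/2}\eps}+\frac{kL\log(1/\alpha)}{\alpha\eps}\big)$.
\end{itemize}
\end{corollary}

Part (i) should be compared with the bound $\widetilde O(k/\alpha^2+k\log(1/\delta)/(\alpha\eps))$ of~\cite{AMN24}. That algorithm is inefficient and assumes $\opt=0$. It does output a Gaussian mixture, which ours does not. Our first term equals the sample size of the non-private algorithm of~\cite{ADLS17}. Our second term is optimal up to a constant factor when $k\ge2$ and $\delta\le(\alpha\eps/k)^2$.

Part (ii) is optimal up to a constant factor whenever $L\log(1/\alpha)\le\alpha^{-1/2}$ and $\delta\le\eps^2/4$. This covers $k$, $1/\eps$ and $1/\delta$ as large as $\exp(\alpha^{-0.49})$ for small $\alpha$. Outside this range, if $k\ge 2$ and $\delta\le(\alpha\eps/k)^2$, our upper and lower bounds differ by a factor $O(\log(1/\alpha))$.

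\subsection{Related Work}

\paragraph{Piecewise Polynomial Density Estimation.}
Chan, Diakonikolas, Servedio and Sun~\cite{CDSS14} developed the piecewise polynomial method, and Acharya, Diakonikolas, Li and Schmidt~\cite{ADLS17} achieved $O(t(d+1)/\alpha^2)$ samples in nearly linear time. Diakonikolas, Kane and Stewart~\cite{DKS16} proved that $O(\alpha^{-1/2})$ linear pieces suffice to approximate a log-concave density, and gave an efficient proper agnostic learner for this class. Our Lemma~\ref{lem:lc} extends their approximation theorem, in the continuous case, to higher degree.

\paragraph{Prior Work on Private Density Estimation.}
Diakonikolas, Hardt and Schmidt~\cite{DHS15} gave efficient private learners for structured distributions on a finite domain, with a sample size that grows with the domain. Private hypothesis selection~\cite{BKSW19} applies to piecewise polynomials and mixtures that admit a finite cover, but it enumerates the cover.

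For unbounded Gaussian mixtures, the bounds of~\cite{AAL21,AAL24} and the agnostic bound of~\cite{AAL25} are quadratic in $k$. The reduction of~\cite{ArAL23} estimates parameters, a task that needs exponentially many samples in $k$ in the worst case. Afzali et al.~\cite{ABK26} recently showed that every learnable class is privately learnable. Their agnostic bound is a product of two non-private sample complexities, so it is again quadratic in $k$. Afzali, Ashtiani and Sabato~\cite{AAS26} learn piecewise polynomials efficiently in the local model, where bounds on location and scale are unavoidable.

\subsection{Overview of our Techniques}

The algorithm has three steps.

The first step replaces $\R$ by a grid of $\poly(n)$ points. The distance from a sample to its nearest neighbor determines the length of the piece containing it, up to a factor $\poly(n)$. The use of spacings in a private histogram to find such crude scales is due to~\cite{AMN24}, and private histograms were used earlier for a single Gaussian in~\cite{KV18}. We round the scale to a power of $n^5$ and record it together with a location. Each piece then produces only four possible records, so no logarithmic factor is lost. Also, hiding a piece costs about as many corrupted samples as the piece contains.

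The second step scans the grid from left to right. It extends the current interval until a noisy test finds that no polynomial fits the data in it, and then starts afresh. The privacy argument is that of the private partitions of Dwork, Naor, Reingold and Rothblum~\cite{DNRR15}, who cut according to counts: a sample affects only the interval that contains it. We cut according to goodness of fit, measured in the $\A{d+1}$ norm as in~\cite{ADLS17}. A cut then costs $O(\log(n)/\eps)$ samples whatever the degree. When $\opt$ is large there may be far more than $t$ cuts, but each extra cut can be charged to $\opt$. We choose a stopping rule that can be simulated exactly while examining only polylogarithmically many grid points per cut.

The third step releases $O(d+1)$ noisy counts per interval and fits a polynomial by $L_1$ regression. The counts are taken over a Chebyshev partition, as in robust polynomial regression~\cite{KKP17}. They control the $L_1$ norm of a polynomial up to a constant, so a coefficient costs only $O(1/\eps)$ samples.

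\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the basic tools. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, Section~\ref{sec:apps} derives the corollary, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:disc} lists some remaining questions. Four supporting lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\kappa=d+1$, and ``polynomial'' means a polynomial of degree at most $d$. An integrable function is identified with the signed measure that it defines, and $\|g\|_1^J=\int_J|g|$. The counting measure of the input $X$ is denoted by $N$. We write $\Lap(b)$ for a Laplace variable of scale $b$. Running times refer to the real RAM, in which arithmetic, rounding, elementary functions and uniform sampling have unit cost.

For a signed measure $\nu$ and an interval $J$, let $\|\nu\|_{\A{K}}^J$ be the supremum of $\sum_i|\nu(I_i)|$ over all families of at most $K$ disjoint intervals $I_i\subseteq J$. We drop the superscript when $J=\R$. Three properties are immediate:
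\begin{itemize}
\item $\|\nu\|^J_{\A{K}}\le\lceil K/K'\rceil\,\|\nu\|^J_{\A{K'}}$.
\item $\sum_i\|\nu\|_{\A{K_i}}^{J_i}\le\|\nu\|_{\A{K}}$ if the $J_i$ are disjoint and $\sum_iK_i\le K$.
\item If $p$ is a polynomial, then $\|p\|^J_{\A{\kappa}}=\|p\|_1^J$, because $p$ changes sign at most $d$ times.
\end{itemize}
We use the VC inequality~\cite{DL01} in the following form. If $\mu_n$ is the empirical distribution of $n$ samples from $\mu$, then $\mathbb E\|\mu_n-\mu\|_{\A{K}}=O(\sqrt{K/n})$.

We also use standard facts about privacy. Post-processing preserves it, and the parameters add under adaptive composition. Adding independent $\Lap(b)$ noise to the entries of a vector of $\ell_1$ sensitivity $s$ is $(s/b,0)$-private. Finally, applying the definition $r$ times turns the parameters $(\eps,\delta)$ into $(r\eps,\delta\sum_{i<r}e^{i\eps})$.

The \emph{Chebyshev bins} of $[-1,1)$ are the $7\kappa$ half-open intervals with endpoints $\cos(\pi l/(7\kappa))$, $0\le l\le 7\kappa$. The bins $\mathcal S(J)$ of any other bounded interval $J$ are their affine images.

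\begin{lemma}\label{lem:poly}
For every polynomial $p$ and bounded interval $J$,
\[
\text{(i)}\ \ \sup_J|p|\le\frac{\kappa^2}{|J|}\,\|p\|_1^J,\qquad\qquad
\text{(ii)}\ \ \|p\|_1^J\le2\sum_{S\in\mathcal S(J)}\Big|\int_Sp\Big| .
\]
\end{lemma}

The proof is in Appendix~\ref{app:poly}.

\section{Proof of Theorem~\ref{thm:main}: The Algorithm and its Analysis}\label{sec:main}

Put $\gamma=\alpha/400$ and $B=n^5$. By taking $C$ large in Theorem~\ref{thm:main}, we may assume that
\begin{equation}\label{eq:n}
n\ \ge\ C_1\left(\frac{t\kappa}{\gamma^2}+\frac{t(\kappa+\ln(n/\delta))}{\gamma\eps}\right)
\end{equation}
for a constant $C_1$ as large as we like. All claims about privacy and running time below hold for every input.

\subsection{Coupling with a Clean Sample}

The objects in this subsection appear only in the analysis. Let $\eta=\opt+\gamma$, and fix a nonzero $g\in\cP_{t,d}$ with $\|f-g\|_1\le\eta$. Let $\bar g=|g|/\|g\|_1$. Since $\|f-|g|\|_1\le\eta$ and $|\|g\|_1-1|\le\eta$, we have $\|f-\bar g\|_1\le2\eta$ and $\|g-\bar g\|_1\le3\eta$. Let $I_j$ be the pieces of $g$, with lengths $\ell_j$ and masses $w_j=\bar g(I_j)$. We discard the pieces of mass zero. By Lemma~\ref{lem:poly}(i) and $\kappa\le n$,
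\begin{equation}\label{eq:sup}
\bar g\le n^2w_j/\ell_j\quad\text{on }I_j .
\end{equation}

Couple $X\sim f^{n}$ with $Y\sim\bar g^{\,n}$ so that the pairs $(X_i,Y_i)$ are independent and $\Pr[X_i\ne Y_i]\le\eta$. Let $\mu_Y$ be the empirical distribution of $Y$. Each of the following events has probability at least $0.99$.
\begin{itemize}
\item[(E1)] $X$ and $Y$ differ in at most $2\eta n$ entries.
\item[(E2)] $\|\mu_Y-\bar g\|_{\A{t\kappa}}\le\gamma/4$.
\item[(E3)] Whenever $Y_i\in I_j$ and $i'\ne i$, we have $|Y_i-Y_{i'}|\ge\ell_j/B$.
\end{itemize}
For (E1) use Chebyshev's inequality, and for (E2) use the VC and Markov inequalities. By~\eqref{eq:sup}, a given ordered pair $(i,i')$ violates (E3) with probability at most $\sum_j2n^2w_j/B=2n^{-3}$, and a union bound applies.

From now on we condition on $X$ and $Y$ satisfying these three events. Let $\nu=N-ng$. Comparing $N$ in turn with $n\mu_Y$, $n\bar g$ and $ng$ gives, for every $K$,
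\begin{equation}\label{eq:nu}
\|\nu\|_{\A{K}}\le n\left(7\eta+\Big(1+\frac K{t\kappa}\Big)\frac\gamma4\right).
\end{equation}

\subsection{Locating the Data}

A \emph{cell of scale $\rho$} is an interval $[z\rho,(z+1)\rho)$, where $z\in\Z$ and $\rho$ is an integer power of $B$, possibly with a negative exponent. Let $\eps_0=\eps/30$ and $\delta_0=\delta/20$. Step 2 below is the stability-based histogram of~\cite{KKMN09}.

\medskip
\noindent\fbox{\parbox{0.96\linewidth}{
\textbf{Algorithm} \texttt{Locate}
\begin{enumerate}
\item For each $i$, let $r_i=\min_{i'\ne i}|X_i-X_{i'}|$. If $r_i=0$, then $i$ has no key. Otherwise let $\rho_i$ be the power of $B$ in $[Br_i,B^2r_i)$, and let the \emph{key} of $i$ be the cell of scale $\rho_i$ containing $X_i$.
\item Let $c(Q)$ be the number of indices with key $Q$. Independently for each $Q$ with $c(Q)\ge1$, release $Q$ if $c(Q)+\Lap(1/\eps_0)>1+\ln(1/\delta_0)/\eps_0$.
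\item Enlarge each released cell by a factor of $3$ about its center, and sort the endpoints of the enlarged cells. Divide each interval between consecutive endpoints into $3B^3$ equal parts. Output the resulting grid $u_0<\dots<u_M$.
\end{enumerate}}}
\medskip

We have $M\le 6n^{16}$. The grid is stored through its at most $2n$ endpoints, so we can access it and search in it in time $O(\log n)$. We call the intervals $[u_{i-1},u_i)$ \emph{gaps}. If no cell is released, the grid is empty and the whole algorithm outputs $h=0$.

\begin{lemma}\label{lem:locate}
\texttt{Locate} is $(\eps/3,\delta)$-private and takes time $O(n\log n)$. With probability at least $1-1/n$, there is a union $\Lambda$ of pieces of $g$ such that:
\begin{itemize}
\item[(i)] $\bar g(\Lambda)\le12\eta$;
\item[(ii)] all other pieces lie in $[u_0,u_M]$, and $\bar g(G\setminus\Lambda)\le n^{-3}$ for every gap $G$.
\end{itemize}
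\end{lemma}

\begin{proof}
The running time is that of sorting. We next show that replacing one entry changes the keys of at most five indices. Deleting a point $x$ changes $r_i$ only if $x$ is strictly closer to $X_i$ than all other points are. This holds for at most one index on each side of $x$: if $x\le X_i\le X_{i'}$, then $X_i$ is at least as close to $X_{i'}$ as $x$ is. The same is true of an insertion. Together with the replaced index itself, this gives five.

The vector of counts therefore changes by at most $10$ in $\ell_1$. A unit change between two positive counts changes the output probabilities by a factor of at most $e^{\eps_0}$. A unit change between $0$ and $1$ changes them additively by at most $\delta_0/2$. Ten unit changes give the parameters $(10\eps_0,10e^{9\eps_0}\delta_0)$, which are at most $(\eps/3,\delta)$.

Let $m=1+\ln(n^2/\delta_0)/\eps_0$. With probability at least $1-1/n$, every cell with $c(Q)\ge m$ is released. Assume that this happens. Call a cell \emph{suited} to $I_j$ if it meets $I_j$ and its scale lies in $[\ell_j,B^2\ell_j)$. There are two such scales, and at most two such cells of each scale. Let $\Lambda$ be the union of the pieces for which no suited cell is released.

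For (i), compare the keys computed from $X$ with those computed from $Y$. By (E1), they differ for at most $10\eta n$ indices. Suppose that $I_j\subseteq\Lambda$ contains at least two points of $Y$. By (E3), each of these points has nearest-neighbor distance in $[\ell_j/B,\ell_j]$, so its key in $Y$ is suited to $I_j$. Each of the at most four suited cells is the key of fewer than $m$ indices in $X$. Hence at most $4m$ points of $Y$ in $I_j$ have the same key in both data sets. This last bound is trivial for a piece with at most one point. Thus $\mu_Y(\Lambda)\le4tm/n+10\eta\le11\eta$ by~\eqref{eq:n}, and (E2) gives $\bar g(\Lambda)\le12\eta$.

For (ii), let $I_j$ be a piece with a released suited cell, of scale $\rho$. Since $\rho\ge\ell_j$, the enlarged cell contains $I_j$. The gaps inside the enlarged cell have length at most $\rho/B^3<\ell_j/B$. By~\eqref{eq:sup}, every gap $G$ has $\bar g(G\cap I_j)\le w_jn^{-3}$. Summing over $j$ finishes the proof.
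\end{proof}

\subsection{Segmenting the Line}

The \emph{misfit} of a bounded interval $J$ is
\[
e(J)=\inf_{p}\|N-p\|_{\A{\kappa}}^J ,
\]
where $p$ ranges over polynomials. It is monotone under inclusion and satisfies $0\le e(J)\le N(J)$. It changes by at most $2$ when one sample is replaced. The following lemma is proved in Appendix~\ref{app:score}; a similar subroutine appears in~\cite{ADLS17}.

\begin{lemma}\label{lem:score}
There is a deterministic algorithm that, given $J$ and the sample points in $J$, computes a number $\tilde e(J)$ with $|\tilde e(J)-e(J)|\le1$ in time $(N(J)+1)\cdot\poly(d,\log n)$.
\end{lemma}

Let $\eps_1=\eps/72$, $\Delta=20\ln(n)/\eps_1$ and $T=\gamma n/t$. By~\eqref{eq:n}, $T\ge2\Delta+2$.

\medskip
\noindent\fbox{\parbox{0.96\linewidth}{
\textbf{Algorithm} \texttt{Segment}

Start with $a=0$. While $a<M$, and for at most $n+1$ rounds, do the following.
\begin{enumerate}
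\item For $a<i\le M$, let $s_i$ be $\tilde e([u_a,u_i))-T$ clipped to $[-\Delta,\Delta]$, and let $\lambda_i=e^{\eps_1s_i}$.
\item Draw an exponential variable $Z$ of mean $1$. Given $Z$, each index $i$ \emph{fires} independently with probability $1-e^{-Z\lambda_i}$.
\item If no index fires, put $J=J^+=[u_a,u_M)$, record $J$, and stop.
\item Otherwise let $b$ be the first index that fires. Put $J=[u_a,u_{b-1})$ and $J^+=[u_a,u_b)$. Record $J$ if it is nonempty, and set $a=b$.
\end{enumerate}}}
\medskip

The last gap of $J^+$ is left out of $J$ because it may be very long or may contain many corrupted points. We do not run this description literally, since $M$ is large. Instead we use the following lemma, proved in Appendix~\ref{app:sim}.

\begin{lemma}\label{lem:sim}
The output distribution of \texttt{Segment} can be sampled exactly in expected time $n\cdot\poly(d,\log n)$.
\end{lemma}

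\begin{lemma}\label{lem:segment}
For every fixed grid, \texttt{Segment} is $(\eps/3,0)$-private. With probability at least $1-1/n$:
\begin{itemize}
\item[(i)] every recorded interval has $e(J)<2T$;
\item[(ii)] the recorded intervals cover $[u_0,u_M)$ except for at most $n$ gaps;
\item[(iii)] the number $R$ of rounds is at most $32\,t\eta/\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a round that starts at $a$, and let $H_i=\lambda_{a+1}+\dots+\lambda_i$. No index up to $i$ fires with probability $\mathbb E e^{-ZH_i}=1/(1+H_i)$. The two kinds of outcome thus have probabilities
\[
\Pr[b\text{ fires first}]=\frac{\lambda_b}{(1+H_{b-1})(1+H_b)},\qquad
\Pr[\text{no index fires}]=\frac1{1+H_M}.
\]
In both cases the probability depends only on the samples in the corresponding interval $J^+$. Replacing one sample changes each $s_i$ by at most $4$, so it changes this probability by a factor of at most $e^{12\eps_1}$. The probability of a given sequence of outcomes is a product of such factors, and their intervals $J^+$ are disjoint. A replacement therefore affects at most two factors, and the product changes by a factor of at most $e^{24\eps_1}=e^{\eps/3}$.

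Call a round \emph{good} if no index with $s_i=-\Delta$ fires, and the first index with $s_i=\Delta$ fires if there is one. Index $i$ fires with probability $\lambda_i/(1+\lambda_i)$. So a round fails to be good with probability at most $(M+1)n^{-20}\le7n^{-4}$, and all rounds are good with probability at least $1-1/n$. Assume that they are.

The right endpoint of a recorded interval precedes every index with $s_i=\Delta$. Hence $e(J)<T+\Delta+1\le2T$, which is (i). If some index fires, then
\begin{equation}\label{eq:cut}
e(J^+)>T-\Delta-1\ge T/2 .
\end{equation}
In particular $J^+$ contains a sample, so this happens in at most $n$ rounds. The limit on the number of rounds therefore does not interrupt the scan, and (ii) follows.

For (iii), note that at most one round has no firing index, and at most $2t$ intervals $J^+$ have a breakpoint of $g$ in their interior. Let $R'$ be the number of the remaining rounds. On each of their intervals $ng$ is a polynomial, so~\eqref{eq:cut} gives $\|\nu\|_{\A{\kappa}}^{J^+}\ge T/2$. Adding these inequalities and using~\eqref{eq:nu},
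\[
R'\,\frac{\gamma n}{2t}\ \le\ \|\nu\|_{\A{\kappa R'}}\ \le\ n\Big(7\eta+\frac\gamma4+\frac{R'\gamma}{4t}\Big).
\]
Thus $R'\le t+28t\eta/\gamma$. Since $\eta\ge\gamma$, we get $R\le1+2t+R'\le32t\eta/\gamma$.
\end{proof}

\subsection{Fitting the Polynomials}

\noindent\fbox{\parbox{0.96\linewidth}{
\textbf{Algorithm} \texttt{Fit}
\begin{enumerate}
\item For each recorded $J$ and each bin $S\in\mathcal S(J)$, release $y_S=N(S)+\xi_S$, where the $\xi_S$ are independent $\Lap(6/\eps)$ variables.
\item For each recorded $J$, find a polynomial $p_J$ that minimizes $\sum_{S\in\mathcal S(J)}|y_S-\int_Sp|$ to within an additive error of $1$.
\item Output the function $h$ that equals $p_J/n$ on each recorded $J$ and is zero elsewhere.
\end{enumerate}}}
\medskip

The bins are disjoint, so for fixed intervals \texttt{Fit} is $(\eps/3,0)$-private. Step 2 is a convex problem in $\kappa$ variables, and by Lemma~\ref{lem:poly}(ii) its minimizers satisfy $\|p\|_1^J\le4\sum_S|y_S|$. The ellipsoid method solves it in expected time $\poly(d,\log n)$ per interval.

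\begin{lemma}\label{lem:fit}
Suppose that the conclusions of Lemma~\ref{lem:segment} hold. Then, with probability at least $0.99$, $\sum_J\|h-g\|_1^J\le346\eta$, where the sum is over the recorded intervals.
\end{lemma}

\begin{proof}
We first choose a comparison polynomial $q_J$ on each $J$. Let $b_J$ be the number of breakpoints of $g$ in the interior of $J$. If $b_J=0$, take $q_J=ng$. Otherwise take $q_J$ with $\|N-q_J\|_{\A{\kappa}}^J\le2T$. In the second case, $J$ splits into at most $(b_J+1)\kappa$ intervals on which $ng-q_J$ has constant sign. Therefore
\[
\|ng-q_J\|_1^J=\|ng-q_J\|^J_{\A{(b_J+1)\kappa}}\le(b_J+1)\,2T+\|\nu\|^J_{\A{(b_J+1)\kappa}} .
\]
The numbers $b_J+1$ with $b_J\ge1$ add up to at most $4t$. By~\eqref{eq:nu},
\begin{equation}\label{eq:q}
\sum_J\|ng-q_J\|_1^J\le8tT+\|\nu\|_{\A{4t\kappa}}\le17\eta n .
\end{equation}

Next we compare $p_J$ with $q_J$. Lemma~\ref{lem:poly}(ii) and the choice of $p_J$ give
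\begin{align*}
\|p_J-q_J\|_1^J&\le2\sum_{S\in\mathcal S(J)}\Big|\int_S(p_J-q_J)\Big|\le2+4\sum_{S\in\mathcal S(J)}\Big|y_S-\int_Sq_J\Big|\\
&\le2+4\sum_{S\in\mathcal S(J)}\big(|\xi_S|+|\nu(S)|\big)+4\|ng-q_J\|_1^J .
\end{align*}
There are at most $7\kappa R\le224\,t\kappa\eta/\gamma$ bins in all. So~\eqref{eq:nu} gives $\sum_S|\nu(S)|\le64\eta n$. By~\eqref{eq:n}, we have $2R\le\eta n$ and $\mathbb E\sum_S|\xi_S|\le42\kappa R/\eps\le\eta n/100$. Thus $\sum_S|\xi_S|\le\eta n$ with probability at least $0.99$. In that case, using~\eqref{eq:q},
\[
\sum_J\|p_J-ng\|_1^J\le(1+4\cdot65+5\cdot17)\,\eta n=346\,\eta n .\qedhere
\]
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run \texttt{Locate}, \texttt{Segment} and \texttt{Fit} in this order. By composition the algorithm is $(\eps,\delta)$-private, and its expected running time is $n\cdot\poly(d,\log n)$.

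The events (E1)--(E3) and the conclusions of Lemmas~\ref{lem:locate}, \ref{lem:segment} and~\ref{lem:fit} all hold with probability at least $0.96-2/n\ge0.9$. Let $\Gamma$ be the complement of the recorded intervals. Lemmas~\ref{lem:locate} and~\ref{lem:segment}(ii) give $\bar g(\Gamma)\le12\eta+n\cdot n^{-3}\le13\eta$. Since $\||g|-\bar g\|_1\le\eta$, we have $\int_\Gamma|g|\le14\eta$. Hence
\[
\|h-f\|_1\le346\eta+14\eta+\eta\le400\,\opt+\alpha .\qedhere
\]
\end{proof}

The analysis uses $X$ only through (E1). The theorem therefore remains true if an adversary replaces a $\zeta$ fraction of the samples, with $\opt+\zeta$ in place of $\opt$.

\section{Applications}\label{sec:apps}

For log-concave densities we trade pieces for degree, because a coefficient is cheaper than a breakpoint. The case $d=1$ of the next lemma is due to~\cite{DKS16}. The proof is in Appendix~\ref{app:lc}.

\begin{lemma}\label{lem:lc}
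For every $d\ge1$, every log-concave density on $\R$ is within $L_1$ distance $\alpha$ of $\cP_{t,d}$, where $t=O(\alpha^{-1/2}/d+\log(1/\alpha))$.
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:mix}]
A linear combination of $k$ members of $\cP_{t,d}$ lies in $\cP_{2kt,d}$. It is therefore enough to approximate each component to within $\alpha$, apply Theorem~\ref{thm:main}, and rescale $\alpha$ by a constant.

For (i) we argue as in~\cite{CDSS14}. Put $A=\ln(4/\alpha)$. The standard Gaussian has mass at most $\alpha/2$ outside $|x|\le\sqrt{2A}$. On this interval, the first $D=\lceil e^2A\rceil$ terms of the series for $e^{-x^2/2}$ have error at most $A^D/D!\le e^{-D}$. So every Gaussian is within $\alpha$ of $\cP_{1,2D}$, and we may take $t=2k$ and $d=O(\log(1/\alpha))$.

For (ii), take $d=\lfloor\min\{L,\ \alpha^{-1/2}/\ln(1/\alpha)\}\rfloor$, which is at least $1$. By Lemma~\ref{lem:lc}, $t=O(k\alpha^{-1/2}/d)$ pieces suffice for the mixture. Then $t(d+1)=O(k\alpha^{-1/2})$ and $tL=O(k\alpha^{-1/2}+kL\log(1/\alpha))$, which gives the stated sample size.
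\end{proof}

We mention two further consequences. First, for a single log-concave density the hypothesis can be made proper. The algorithm of~\cite{DKS16} takes $O(\alpha^{-5/2})$ samples from any density, runs in time $\widetilde O(\alpha^{-4})$, and with probability $9/10$ returns a log-concave density with error $O(\opt)+\alpha$. Running it on samples from our normalized hypothesis is post-processing. It yields a private proper agnostic learner that succeeds with probability $4/5$.

Second, distributions on $\Z$ that are constant on $t$ intervals can be learned with a sample size independent of the domain. Add an independent uniform variable on $[0,1)$ to each sample, apply Theorem~\ref{thm:main} with $d=0$, and integrate the output over the unit intervals.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{The Terms Independent of $\delta$}

We use a private form of Assouad's lemma~\cite{ASZ21}, and include its short proof. Let $\mathrm{ham}$ denote Hamming distance, and call two sign vectors \emph{adjacent} if their distance is $1$.

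\begin{lemma}\label{lem:assouad}
Suppose that $\mathcal F$ contains densities $f_\sigma$, $\sigma\in\{\pm1\}^r$, with $\|f_\sigma-f_\tau\|_1\ge40\alpha\,\mathrm{ham}(\sigma,\tau)/r$. Suppose also that adjacent pairs satisfy $\|f_\sigma-f_\tau\|_1=O(\alpha/r)$ and $\chi^2(f_\sigma\|f_\tau)=O(\alpha^2/r)$. Then, in the setting of Theorem~\ref{thm:lower}, $n=\Omega(r/\alpha^2+r/(\alpha\eps))$.
\end{lemma}

\begin{proof}
Round the output to the nearest $f_{\hat\sigma}$. When the learner succeeds, $\mathrm{ham}(\sigma,\hat\sigma)\le r/20$, so the expected Hamming error is at most $3r/20$. For uniform $\sigma$, this expectation is at least $r(1-v)/2$, where $v$ is the largest total variation distance between the output distributions of an adjacent pair. Hence $v\ge0.7$. The $\chi^2$ bound and Pinsker's inequality now give $n=\Omega(r/\alpha^2)$.

The samples of an adjacent pair can be coupled so that they differ in $O(n\alpha/r)$ entries in expectation. Each differing entry moves the output distribution by at most $e^\eps-1+\delta\le3\eps$ in total variation. Thus $0.7\le O(n\alpha\eps/r)$.
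\end{proof}

\paragraph{Piecewise polynomials.}
We construct $s=\Omega(\kappa)$ polynomials $\varphi_1,\dots,\varphi_s$ on $[0,1]$ such that
\begin{equation}\label{eq:phi}
0\le\varphi_i\le1,\quad\sum_i\varphi_i\le2,\quad\int\varphi_i\le\frac1s,\quad
\Big\|\sum_ia_i\varphi_i\Big\|_1\ge\frac{1}{30s}\sum_i|a_i|\ \ \text{for }a\in\{0,\pm1\}^s .
\end{equation}
Let $m$ be the largest odd integer with $2m-2\le d$. If $m<10$, take $s=1$ and $\varphi_1=1$. Otherwise let $s=\lfloor m/10\rfloor$, $x_i=(10i-5)/m$ and $\varphi_i(x)=\Phi(x-x_i)$, where
\[
\Phi(x)=\left(\frac{\sin(m\arcsin x)}{mx}\right)^2 .
\]
As $m$ is odd, $\Phi$ is a polynomial of degree $2m-2$. On $[-1,1]$ we have $0\le\Phi(x)\le\min\{1,(mx)^{-2}\}$, which gives the first three properties. For $|x-x_i|\le1/m$ we have $\varphi_i(x)\ge4/\pi^2>0.4$, while $\sum_{j\ne i}\varphi_j(x)\le2\sum_{l\ge1}(9l)^{-2}<0.05$. Each nonzero $a_i$ therefore contributes at least $0.7/m\ge1/(30s)$ to the norm, which proves the fourth.

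Now let $t'=\lfloor t/2\rfloor$, $r=t's$ and $\beta=600\alpha\le1/4$. For $0\le j<t'$ and $x\in[0,1)$, define
\[
f_\sigma(2j+x)=\frac{1+\beta\sum_i\sigma_{j,i}\varphi_i(x)}{2t'},\qquad
f_\sigma(2j+1+x)=\frac{1-\beta\sum_i\sigma_{j,i}\varphi_i(x)}{2t'} .
\]
These are densities in $\cP_{t,d}$, and they are at least $1/(4t')$ on their support. By~\eqref{eq:phi} they satisfy the hypotheses of Lemma~\ref{lem:assouad} with $r=\Omega(t\kappa)$. This proves the first two terms of (i).

\paragraph{Log-concave mixtures.}
Fix a nonzero $C^2$ function $\psi$ supported in $(0,1)$, with $\int\psi=0$ and $|\psi''|\le1$. Then $|\psi|\le1/2$. Let $s=\lfloor(\|\psi\|_1/(20\alpha))^{1/2}\rfloor$. Give weight $1/k$ to each of $k$ components, the $j$th being the translate to $[j,j+1)$ of
\[
\frac67\big(1+x(1-x)\big)+\frac1{s^2}\sum_{i=1}^s\sigma_{j,i}\,\psi(sx-i+1),\qquad x\in[0,1).
\]
This function integrates to $1$, exceeds $1/3$ and is concave. It is thus a log-concave density. With $r=ks$, each differing sign contributes exactly $2\|\psi\|_1/(s^2r)$ to the $L_1$ distance, and adjacent pairs have $\chi^2=O(s^{-4}/r)$. Lemma~\ref{lem:assouad} proves (ii).

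\subsection{The Term Involving $\delta$}

A bound of this form for Gaussian mixtures, up to logarithmic factors, is proved in~\cite{AMN24}. Let $\pi$ be any density with $\pi([0,1))\ge0.9$. Let $k\ge2$ and $w=25\alpha/(k-1)$, and let $D$ be a large integer. Draw $z_1,\dots,z_{k-1}$ independently and uniformly from $\{0,\dots,D-1\}$, and put
\[
f_z(x)=(1-25\alpha)\,\pi(x)+w\sum_{j=1}^{k-1}\pi(x-jD-z_j),\qquad I_j=[jD+z_j,\,jD+z_j+1).
\]
We may assume that the output always has $\|h\|_1\le2$, since any other output can be replaced by $0$.

If $\|h-f_z\|_1\le\alpha$, then $\int_{I_j}h<w/2$ for at most $\alpha/(0.4w)=(k-1)/10$ values of $j$. So for some $j$ the event $E=\{\int_{I_j}h\ge w/2\}$ has probability at least $0.81$. Form $X'$ from $X$ by replacing each sample drawn from component $j$ by $0$. Then $X'$ is independent of $z_j$, so on input $X'$ the event $E$ has probability at most $4/(wD)$. By Markov's inequality, with probability at least $0.9$ at most $10nw$ samples are replaced. Group privacy gives
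\[
0.71\le e^{10nw\eps}\left(\frac4{wD}+\frac\delta\eps\right).
\]
Letting $D\to\infty$ and using $\delta\le\eps^2/4$, we obtain $10nw\eps\ge\ln(0.71\eps/\delta)\ge\frac12\ln(1/\delta)$. A Gaussian $\pi$ gives (iii). A uniform $\pi$, with $k=t$, gives the last term of (i). \qed

\section{Discussion and Future Directions}\label{sec:disc}

For piecewise polynomials on the line, neither computational efficiency nor robustness increases the order of the private sample complexity. Some questions remain. For log-concave mixtures with very small $\delta$, our bounds differ by a factor $\log(1/\alpha)$, which we expect can be removed from the upper bound. We made no attempt to optimize the constant multiplying $\opt$, and its best value under privacy is unknown to us. Finally, our first two steps both rely on the order of the real line. It would be interesting to find substitutes for them in fixed dimension.

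\begin{thebibliography}{DMNS06}\small
\bibitem[AAL21]{AAL21} I.~Aden-Ali, H.~Ashtiani, and C.~Liaw. Privately learning mixtures of axis-aligned Gaussians. In \emph{NeurIPS}, 2021.
\bibitem[AAL23]{ArAL23} J.~Arbas, H.~Ashtiani, and C.~Liaw. Polynomial time and private learning of unbounded Gaussian mixture models. In \emph{ICML}, 2023.
\bibitem[AAL24]{AAL24} M.~Afzali, H.~Ashtiani, and C.~Liaw. Mixtures of Gaussians are privately learnable with a polynomial number of samples. In \emph{ALT}, 2024.
\bibitem[AAL25]{AAL25} M.~Afzali, H.~Ashtiani, and C.~Liaw. Agnostic private density estimation for GMMs via list global stability. In \emph{ALT}, 2025.
\bibitem[AAS26]{AAS26} M.~Afzali, H.~Ashtiani, and S.~Sabato. Efficient agnostic learning of univariate densities under local differential privacy. arXiv:2610.21033, 2026.
\bibitem[AAB+26]{ABK26} M.~Afzali, H.~Ashtiani, A.~Bie, G.~Kamath, P.~Liu, A.~Mouzakis, and V.~Singhal. Actually, all learnable distribution classes are privately learnable. arXiv:2610.28878, 2026.
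\bibitem[ADLS17]{ADLS17} J.~Acharya, I.~Diakonikolas, J.~Li, and L.~Schmidt. Sample-optimal density estimation in nearly-linear time. In \emph{SODA}, 2017.
\bibitem[AMN24]{AMN24} H.~Ashtiani, M.~Majid, and S.~Narayanan. Sample-efficient private learning of mixtures of Gaussians. In \emph{NeurIPS}, 2024. arXiv:2411.02298.
\bibitem[ASZ21]{ASZ21} J.~Acharya, Z.~Sun, and H.~Zhang. Differentially private Assouad, Fano, and Le Cam. In \emph{ALT}, 2021.
\bibitem[BKSW19]{BKSW19} M.~Bun, G.~Kamath, T.~Steinke, and Z.~S. Wu. Private hypothesis selection. In \emph{NeurIPS}, 2019.
\bibitem[BNSV15]{BNSV15} M.~Bun, K.~Nissim, U.~Stemmer, and S.~Vadhan. Differentially private release and learning of threshold functions. In \emph{FOCS}, 2015.
\bibitem[CDSS14]{CDSS14} S.~Chan, I.~Diakonikolas, R.~Servedio, and X.~Sun. Efficient density estimation via piecewise polynomial approximation. In \emph{STOC}, 2014.
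\bibitem[DHS15]{DHS15} I.~Diakonikolas, M.~Hardt, and L.~Schmidt. Differentially private learning of structured discrete distributions. In \emph{NIPS}, 2015.
\bibitem[DKS16]{DKS16} I.~Diakonikolas, D.~M. Kane, and A.~Stewart. Efficient robust proper learning of log-concave distributions. arXiv preprint, 2016.
\bibitem[DL93]{DL93} R.~DeVore and G.~Lorentz. \emph{Constructive Approximation}. Springer, 1993.
\bibitem[DL01]{DL01} L.~Devroye and G.~Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.
\bibitem[DMNS06]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.
\bibitem[DNRR15]{DNRR15} C.~Dwork, M.~Naor, O.~Reingold, and G.~Rothblum. Pure differential privacy for rectangle queries via private partitions. In \emph{ASIACRYPT}, 2015.
\bibitem[KKMN09]{KKMN09} A.~Korolova, K.~Kenthapadi, N.~Mishra, and A.~Ntoulas. Releasing search queries and clicks privately. In \emph{WWW}, 2009.
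\bibitem[KKP17]{KKP17} D.~Kane, S.~Karmalkar, and E.~Price. Robust polynomial regression up to the information theoretic limit. In \emph{FOCS}, 2017.
\bibitem[KV18]{KV18} V.~Karwa and S.~Vadhan. Finite sample differentially private confidence intervals. In \emph{ITCS}, 2018.
\bibitem[LS79]{LS79} P.~Lewis and G.~Shedler. Simulation of nonhomogeneous Poisson processes by thinning. \emph{Naval Research Logistics Quarterly}, 26, 1979.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:poly}}\label{app:poly}

By an affine change of variable, we may assume that $J$ has endpoints $\pm1$. Write $p=\sum_{i\le d}c_iP_i$ in the Legendre basis. Since $|P_i|\le1$ on $J$, we have
\begin{equation}\label{eq:leg}
|c_i|=\Big(i+\frac12\Big)\Big|\int_JpP_i\Big|\le\Big(i+\frac12\Big)\|p\|_1^J .
\end{equation}
Summing over $i$ gives (i).

For (ii), let $\tau(\theta)=p(\cos\theta)\sin\theta$. This is an odd trigonometric polynomial of degree at most $\kappa$, and $\int_0^\pi|\tau|=\|p\|_1^J$. The bins correspond to intervals $\Theta\subseteq[0,\pi]$ of length $\pi/(7\kappa)$. If $\tau$ has no zero in $\Theta$, then $\int_\Theta|\tau|=|\int_\Theta\tau|$. Otherwise $|\tau|\le\int_\Theta|\tau'|$ throughout $\Theta$. Summing over the bins,
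\[
\|p\|_1^J\le\sum_{S\in\mathcal S(J)}\Big|\int_Sp\Big|+\frac{\pi}{7\kappa}\int_0^\pi|\tau'| .
\]
Bernstein's inequality in $L_1$~\cite[Chapter 4]{DL93} states that $\int|\tau'|\le\kappa\int|\tau|$ over a period. As $|\tau|$ and $|\tau'|$ are even, the same holds over $[0,\pi]$. Since $\pi/7<1/2$, part (ii) follows. \qed

\subsection{Proof of Lemma~\ref{lem:score}}\label{app:score}

Let $m=N(J)$. If $m=0$, then $e(J)=0$. Otherwise map $J$ affinely onto $[-1,1)$, which does not change the misfit. A polynomial that fits at least as well as the zero polynomial has $\|p\|_1^J=\|p\|_{\A{\kappa}}^J\le2m$. By~\eqref{eq:leg}, we may restrict its Legendre coefficients to the box $|c_i|\le2\kappa m$. On this box, $\sup_J|p|\le2\kappa^2m$.

Take as \emph{test points} the samples in $J$ together with a uniform grid of mesh $1/(8\kappa^3m)$. Let $\Psi(c)$ be defined like $\|N-p\|_{\A{\kappa}}^J$, but using only closed intervals whose endpoints are test points. Shrinking an interval to the convex hull of its test points preserves its samples and removes length at most twice the mesh. Hence, on the box,
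\[
0\le\|N-p\|^J_{\A{\kappa}}-\Psi(c)\le\kappa\cdot\frac{2}{8\kappa^3m}\cdot2\kappa^2m=\frac12 .
\]
The function $\Psi$ is a maximum of affine functions of $c$, so it is convex. A maximizing family of intervals and signs is found by dynamic programming along the sorted test points. The state records how many intervals have been used and the sign of the open interval, if any. This gives the value and a subgradient in time $m\cdot\poly(d,\log n)$. Since $0\le\Psi\le m\cdot\poly(\kappa)$ on the box, the ellipsoid method finds $\min\Psi$ to within $1/2$ using $\poly(d,\log n)$ evaluations. \qed

\subsection{Proof of Lemma~\ref{lem:sim}}\label{app:sim}

Fix a round and draw $Z$. The firing of index $i$ can be realized as the event that a Poisson process of rate $Z\lambda_i$ on $(i-1,i]$ has a point. We find the first point of the combined process by thinning~\cite{LS79}.

Let $s_i^*$ be defined like $s_i$, with $e$ in place of $\tilde e$. Then $s_i^*$ is nondecreasing in $i$, and $|s_i-s_i^*|\le1$. We treat the indices in phases $j=0,1,2,\dots$. Phase $j$ consists of those $i$ for which $2^j\le N([u_a,u_i))+1<2^{j+1}$. These form a contiguous range, found by binary search. A phase is entered only if no earlier index has fired.

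Within a phase, bisect the range recursively until each part $[l,r]$ has $s_r-s_l\le2+1/\eps_1$. A part that is split has $s_r^*-s_l^*>1/\eps_1$. So at most $2\Delta\eps_1=40\ln n$ parts are split at each of the $O(\log n)$ depths, and the phase uses $O(\log^2n)$ evaluations of $\tilde e$.

In a final part, $s_l-2\le s_i\le s_r+2$ for all $i$. With $\bar\lambda=e^{\eps_1(s_r+2)}$, it follows that $\bar\lambda/3\le\lambda_i\le\bar\lambda$, because $e^{1+6\eps_1}<3$. Go through the final parts from left to right. In each, generate the points of a Poisson process of rate $Z\bar\lambda$ in increasing order. When a point falls in $(i-1,i]$, evaluate $\lambda_i$ and accept the point with probability $\lambda_i/\bar\lambda$. The first accepted point gives $b$, with exactly the required distribution.

Every generated point is accepted with probability at least $1/3$. So the largest number of points generated in any of the at most $n+1$ rounds has expectation $O(\log n)$. Every interval evaluated in a round contains at most $2N(J^+)$ samples, because $J^+$ ends in the same phase or a later one. The intervals $J^+$ are disjoint, so $\sum(N(J^+)+1)\le2n+1$. Lemma~\ref{lem:score} now gives the claimed running time. \qed

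\subsection{Proof of Lemma~\ref{lem:lc}}\label{app:lc}

We use Jackson's theorem in $L_1$~\cite[Chapter 7]{DL93}. If $\psi$ is absolutely continuous on $J$, its derivative has total variation $\Var_J(\psi')$, and $d\ge1$, then some polynomial $p$ satisfies
\begin{equation}\label{eq:jackson}
\|\psi-p\|_1^J=O\big(|J|^2\,\Var_J(\psi')/d^2\big).
\end{equation}

Let $f=e^\phi$ be a log-concave density with distribution function $F$, and put $G(u)=f(F^{-1}(u))$ for $u\in(0,1)$. All derivatives below are right derivatives. Since $G'(u)=\phi'(F^{-1}(u))$ is nonincreasing, $G$ is concave. It is also positive, so $|G'(u)|\le G(u)/u$ for $u\le1/2$.

Let $a\le1/4$, let $W=F^{-1}([a,2a])$, and let $H$ be the maximum of $f$ on $W$. The bound on $G'$ shows that $H/2\le f\le H$ and $|\phi'|\le H/a$ on $W$. In particular $|W|\le2a/H$. As $\phi'$ is monotone and $f$ is unimodal, $\Var_W(\phi')\le2H/a$ and $\Var_W(f)\le H$. From $f'=f\phi'$ we get $\Var_W(f')\le3H^2/a$. Therefore
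\[
|W|^2\,\Var_W(f')\le12a .
\]
Divide $W$ into $r=\lceil a^{1/4}\alpha^{-1/2}/d\rceil$ equal parts, and apply~\eqref{eq:jackson} to each. The total error on $W$ is $O(a/(rd)^2)=O(\alpha\sqrt a)$.

Do this for $a=1/4,1/8,\dots$ as long as $a\ge\alpha/4$, and do the same on the other side of the median. Use the zero function on the two remaining tails, whose total mass is at most $\alpha$. Summing the geometric series gives error $O(\alpha)$ with $O(\alpha^{-1/2}/d+\log(1/\alpha))$ pieces. Rescaling $\alpha$ by a constant completes the proof. \qed

\end{document}
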